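\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spa}{\operatorname{span}}

\begin{document}

\noindent{\LARGE\bf Chern numbers of quantum Hopf line bundles\\[.2cm]
as telescoping sums}
\bigskip

\noindent Claude. Autonomous unpublished manuscript

\noindent\hrulefill
\medskip

\noindent{\bf Abstract.}
{\small
Hajac, Matthes and Szyma\'nski showed that Chern number equals winding number
for the line bundles of two quantum Hopf fibrations: that of $S^3_{pq}$, and
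that of $SU_q(2)$ over any Podle\'s sphere. We give an elementary proof of both
results. Each line bundle is represented by a $2\times2$ idempotent over the
polynomial algebra of the base, and its Chern number is a telescoping sum.
No index theorem, strong connection, $q$-binomial identity or $C^*$-completion
is needed.}

\section*{Abridged version}

In both fibrations, the algebra $P$ of the total space carries a coaction
$\Delta_R$ of a coalgebra with a basis of group-like elements $u^n$, $n\in\Z$.
Put
\[
P_n:=\{m\in P\mid \Delta_R(m)=m\ot u^n\}.
\]
The algebra of the base is $B=P_0$. The line bundle of winding number $\mu$ is
the left $B$-module of colinear maps from the corepresentation
$1\mapsto1\ot u^{-\mu}$ to $P$. Evaluation at $1$ identifies it with $P_{-\mu}$.
Its Chern number is the pairing of its $K_0$-class with a trace on $B$ given by
a pair of representations. These traces, $\tr_\rho$ and $\tr_\pi$, are recalled
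in Sections~2 and~3. We prove the two main results of \cite{hms}.

\begin{thmA}
If $p,q\in[0,1)$ and $\mu\in\Z$, then
$\langle\tr_\rho,[\cO(S^3_{pq})_\mu]\rangle=\mu$.
\end{thmA}

\begin{thmB}
If $q\in(0,1)$, $s\in[0,1]$ and $\mu\in\Z$, then
$\langle\tr_\pi,[\cO(SU_q(2))_{\mu,s}]\rangle=\mu$.
\end{thmB}

The idempotents that we find for $P_n$ have matrix traces
\[
1+[a^n,a^{*n}]\quad(n\ge0)
\qquad\text{and}\qquad
1+F(q^{2n}K)-F(K),
\]
respectively. Here $a$ acts as a weighted shift, $K$ acts diagonally, and $F$ is
a polynomial given by B\'ezout's identity. In each case the operator trace
telescopes to $|n|$ equal terms.

\section*{Introduction}

The Chern numbers of all Hopf line bundles over the standard Podle\'s sphere
($s=0$) were found by Hajac \cite{h}, from idempotents of size $|\mu|+1$, a
$q$-binomial computation and the noncommutative index formula. Theorems A and B
were deduced from this case in \cite{hms}. That deduction uses the strong
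connections of \cite{hms2,bm} and the Chern--Galois character. For Theorem~B it
also needs the pairing to be a rational function of the parameters and, by the
index formula again, an integer.

The closest earlier work is Wagner's \cite{w1}, which avoids the index formula
for $s>0$. It starts from the projections of size $|\mu|+1$ and describes the
$C^*$-algebra of the sphere as a fibre product of Toeplitz algebras. Two
Murray--von Neumann equivalences then lead to $2\times2$ projections with
rational entries, and on to $1\times1$ projections whose pairing is evident.
Fibre products are used for $s=0$ in \cite{hw} and for $S^3_{pq}$ in \cite{w2}.
Pairings for related algebras are computed in \cite{bf,b2}.

We stay inside the polynomial algebras and need no previous projective
description of the modules. For Theorem~B we use the same two sections $X,Y$ of
the line bundle as Wagner, and our Lemma~\ref{prod} is, up to conventions, a
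part of \cite[Lemma~2.2]{w1}. Such products of elements with shifted parameters
go back to Noumi and Mimachi \cite{nm} (see also \cite{k}), and Lemma~\ref{step}
is modelled on the construction of group-like elements by Brzezi\'nski and Majid
\cite{bm}. The simplification comes next. Since $X^*X$ and $Y^*Y$ are coprime
polynomials in one element, B\'ezout's identity yields a dual basis. This device
is familiar for generalized Weyl algebras (cf.\ \cite{ho}). Here it also
determines the Chern number, because the telescoped trace sees the B\'ezout
polynomial only at points where its value is forced to be $0$ or $1$. One
computation covers all $s$, including $s=0$, and both signs of $\mu$.

We quote only the facts needed to state the theorems: the descriptions of the
algebras, of their representations and of the structure coalgebras, and the
equalities $B=P_0$. Everything else, including projectivity and summability, is
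proved below. Algebras are complex and unital, $\Tr$ is the operator trace, and
$\{e_l\}_{l\ge0}$ is an orthonormal basis of a Hilbert space.

\section{Dual bases and traces}

Let $\sigma,\sigma'$ be bounded $*$-representations of a $*$-algebra $B$ on one
Hilbert space, and put $D:=\sigma-\sigma'$. Then
\[
D(bb')=D(b)\sigma(b')+\sigma'(b)D(b'),\qquad
D(b'b)=\sigma(b')D(b)+D(b')\sigma'(b).
\]
So if $D$ is of trace class on generators, it is of trace class on all of $B$,
and $\Tr\circ D$ is a trace. Recall that a trace $\tau$ pairs with the module
defined by an idempotent matrix $E$ to give $\sum_i\tau(E_{ii})$. We use the
following form of the dual basis lemma.

\begin{lem}\label{dual}
Let $B\subseteq P$ be algebras and let $M\subseteq P$ be a left $B$-submodule.
Suppose that $m_1,m_2\in M$ and $w_1,w_2\in P$ satisfy $Mw_i\subseteq B$ and
$w_1m_1+w_2m_2=1$. Then $M$ is finitely generated projective, and for every
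trace $\tau$ on $B$,
\[
\langle\tau,[M]\rangle=\tau(m_1w_1+m_2w_2).
\]
\end{lem}

\begin{proof}
The $B$-linear maps $M\to B^2$, $m\mapsto(mw_1,mw_2)$, and $B^2\to M$,
$(b_1,b_2)\mapsto b_1m_1+b_2m_2$, compose to the identity of $M$. Their other
composite is right multiplication by $E=(m_iw_j)_{i,j}$. Hence $E^2=E$ and
$M\cong B^2E$.
\end{proof}

For $n\in\Z$, put $I_n:=\{j\in\Z\mid\min(0,n)\le j<\max(0,n)\}$.

\begin{lem}\label{tel}
Let $(d_l)_{l\in\Z}$ be numbers with $d_l=c$ for $l\in I_n$ and
$d_l\to d_\infty$ as $l\to+\infty$. Then
$\sum_{l\ge0}(d_{l+n}-d_l)=n(d_\infty-c)$.
\end{lem}

\begin{proof}
The sum over $0\le l<N$ equals
$\operatorname{sgn}(n)\sum_{j\in I_n}(d_{N+j}-d_j)$.
\end{proof}

\section{Line bundles over the glued sphere \boldmath$S^2_{pq}$}

Let $p,q\in[0,1)$. The $*$-algebra $P=\cO(S^3_{pq})$ has generators $a,b$ and
relations
\begin{gather*}
a^*a-qaa^*=1-q,\qquad b^*b-pbb^*=1-p,\\
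ab=ba,\qquad a^*b=ba^*,\qquad (1-aa^*)(1-bb^*)=0.
\end{gather*}
The coaction of $\cO(U(1))$ is the algebra grading with $a,b^*\in P_1$ and
$a^*,b\in P_{-1}$. The $*$-algebra $B=P_0=\cO(S^2_{pq})$ is generated by
$f_0=bb^*$ and $f_1=ab$ \cite{hms2}.

The weighted shift $T_re_l:=\sqrt{1-r^{l+1}}\,e_{l+1}$ satisfies
$T_r^*T_r-rT_rT_r^*=1-r$. Hence
\[
\rho_1(a)=1,\quad\rho_1(b)=T_p,\qquad\qquad\rho_2(a)=T_q,\quad\rho_2(b)=1
\]
define $*$-representations of $P$. Their restrictions to $B$ are the
representations used in \cite{hms}:
\[
\rho_1(f_0)e_l=(1-p^l)e_l,\quad\rho_1(f_1)=T_p,\qquad
\rho_2(f_0)=1,\quad\rho_2(f_1)=T_q.
\]
The difference $\rho_2-\rho_1$ sends $f_0$ to a diagonal operator and $f_1$ to a
weighted shift, both with geometrically decaying entries. Thus
$\tr_\rho:=\Tr\circ(\rho_2-\rho_1)$ is a trace on $B$. (If $p=1$ or $q=1$, one
of these two operators is not compact, and $\tr_\rho$ is undefined.)

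\begin{thm}[Theorem A]
For every $\mu\in\Z$, the module $\cO(S^3_{pq})_\mu=P_{-\mu}$ is finitely
generated projective, and $\langle\tr_\rho,[P_{-\mu}]\rangle=\mu$.
\end{thm}

\begin{proof}
The $*$-subalgebras generated by $a$ and by $b$ commute. Therefore their
respective ideals generated by $1-aa^*$ and by $1-bb^*$ have zero product.
Modulo these ideals, $a$ and $b$ are unitary. So, for $n\ge0$, the element
$t:=1-a^{*n}a^n$ lies in the first ideal, and
\[
t\,b^nb^{*n}=t=t\,b^{*n}b^n .
\]
Take $m_1=a^n$, $m_2=b^{*n}$ in $P_n$ and $w_1=a^{*n}$, $w_2=tb^n$ in $P_{-n}$.
Then
\[
w_1m_1+w_2m_2=a^{*n}a^n+t=1,\qquad
m_1w_1+m_2w_2=a^na^{*n}+t=1+[a^n,a^{*n}].
\]
Thus Lemma~\ref{dual} applies to $P_n$. With $a$ and $b$ interchanged, it
applies to $P_{-n}$. We obtain
\[
\langle\tr_\rho,[P_n]\rangle=\Tr\,[T_q^n,T_q^{*n}],\qquad
\langle\tr_\rho,[P_{-n}]\rangle=-\Tr\,[T_p^n,T_p^{*n}].
\]
For $r\in[0,1)$, put $d_l:=\|T_r^ne_l\|^2$ if $l\ge0$ and $d_l:=0$ if $l<0$.
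Then $[T_r^n,T_r^{*n}]e_l=(d_{l-n}-d_l)e_l$ and $d_l\to1$. By Lemma~\ref{tel},
applied with $-n$ in place of $n$, this commutator has trace $-n$.
\end{proof}

Let $\delta$ be a character of $P$, for instance $\delta(a)=\delta(b)=1$. In
Lemma~\ref{dual} we have $\delta(\sum m_iw_i)=\delta(\sum w_im_i)=1$. So
$(\delta,\tr_\rho)$ takes the value $(N,\mu)$ on $P_{-\mu}\oplus B^{N-1}$.
Writing $\Z_+$ for the positive integers, we recover the following result of
\cite{hms}.

\begin{cor}
Every element of $\Z_+\times\Z$ is the value of $(\delta,\tr_\rho)$ on some
finitely generated projective $\cO(S^2_{pq})$-module.
\end{cor}

\section{Line bundles over the Podle\'s spheres}

Let $q\in(0,1)$ and $s\in[0,1]$. Now $P=\cO(SU_q(2))$ is the Hopf $*$-algebra
with generators $\alpha,\gamma$ and
\begin{gather*}
\alpha\gamma=q\gamma\alpha,\qquad\alpha\gamma^*=q\gamma^*\alpha,\qquad
\gamma\gamma^*=\gamma^*\gamma,\\
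\alpha^*\alpha+\gamma^*\gamma=1=\alpha\alpha^*+q^2\gamma^*\gamma,\qquad
\ve(\alpha)=1,\qquad\ve(\gamma)=0,\\
\Delta(\alpha)=\alpha\ot\alpha-q\gamma^*\ot\gamma,\qquad
\Delta(\gamma)=\gamma\ot\alpha+\alpha^*\ot\gamma.
\end{gather*}
For $j\in\Z$, put $s_j:=q^js$ and
\[
K_j:=s_j(\gamma\alpha+\alpha^*\gamma^*)+(1-s_j^2)\gamma^*\gamma,\qquad
L_j:=s_j(\alpha^2-q\gamma^{*2})+(1-s_j^2)\alpha\gamma^*.
\]
The Podle\'s sphere \cite{p} is the $*$-subalgebra $B=\cO(S^2_{q,s})$ generated
by $K:=K_0$ and $L:=L_0$. It has the $*$-representations
\[
\pi_\pm(K)e_l=\kappa_l^\pm e_l,\qquad
\pi_\pm(L)e_l=\sqrt{(1-\kappa_l^\pm)(s^2+\kappa_l^\pm)}\;e_{l-1},
\]
where $\kappa_l^+=q^{2l}$ and $\kappa_l^-=-s^2q^{2l}$. These eigenvalues tend to
$0$ and these weights tend to $s$, all geometrically fast. Thus
$\tr_\pi:=\Tr\circ(\pi_--\pi_+)$ is a trace on $B$.

The fibration is defined as follows \cite{b1,ms,bm}. The right ideal $J_s$
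generated by $K$, $L-s$, $L^*-s$ is a coideal. So $C:=P/J_s$ is a coalgebra and
a right $P$-module, and it coacts on $P$ by
$\Delta_R(m)=m_{(1)}\ot(m_{(2)}+J_s)$, in Sweedler's notation. Its basis of
group-like elements, labelled as in \cite{hms}, is given by $u^0=1+J_s$ and
\[
u^{j+1}=u^j\cdot h_j,\qquad u^{-j-1}=u^{-j}\cdot k_j\qquad(j\ge0),
\]
where
\[
h_j=\frac{\alpha+s_j(\gamma-q\gamma^*)+s_j^2\alpha^*}{1+s_j^2},\qquad
k_j=\frac{\alpha^*-s_{-j}(\gamma-q\gamma^*)+s_{-j}^2\alpha}{1+s_{-j}^2}.
\]
The coinvariant subalgebra $P_0$ equals $B$.

The spaces $P_n$ need not form an algebra grading. To move between them, we use
\[
x_j:=\alpha-qs_j\gamma^*,\qquad y_j:=\gamma+s_j\alpha^*,\qquad
V_j:=\spa\{x_j,y_j\}\qquad(j\in\Z).
\]
Multiplying out, and using
$\alpha\gamma+\gamma^*\alpha^*=q(\gamma\alpha+\alpha^*\gamma^*)$, we get
\begin{equation}\label{six}
\begin{aligned}
x_jx_j^*&=1-q^2K_j,&\quad y_jy_j^*&=s_j^2+K_j,&\quad x_jy_j^*&=L_j,\\
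x_j^*x_j&=1-K_{j+1},&y_j^*y_j&=s_j^2+K_{j+1},&y_j^*x_j&=q^{-1}L_{j+1}.
\end{aligned}
\end{equation}
Directly from the definitions, we also have
\begin{gather}
\Delta(x_j)=\alpha\ot x_j-q\gamma^*\ot y_j,\qquad
\Delta(y_j)=\gamma\ot x_j+\alpha^*\ot y_j,\label{cop}\\
h_j=\frac{x_j+s_jy_j}{1+s_j^2},\qquad
k_j=\frac{x_{-j-1}^*+qs_{-j}\,y_{-j-1}^*}{1+s_{-j}^2},\qquad
\ve(h_j)=\ve(k_j)=1.\label{hk}
\end{gather}

\begin{lem}\label{step}
For every $j\in\Z$, we have $P_jV_j\subseteq P_{j+1}$ and
$P_{j+1}V_j^*\subseteq P_j$.
\end{lem}

\begin{proof}
Put $W_n:=\spa\{1,K_n,L_n,L_n^*\}$ and consider the statement
\begin{equation}\label{inv}
u^n\cdot w=\ve(w)u^n\quad\text{for all }w\in W_n.
\end{equation}
For $n=0$, it holds by the definition of $J_s$. Assume it for some $n$, and let
$n'=n\pm1$ with $|n'|>|n|$. Put $V:=V_n$ if $n'>n$, and $V:=V_{n'}^*$ if $n'<n$.
By \eqref{six}, $VV^*$ spans $W_n$ and $V^*V$ spans $W_{n'}$. By \eqref{hk},
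$u^{n'}=u^n\cdot h$ for some $h\in V$ with $\ve(h)=1$. We claim that
\begin{equation}\label{move}
u^{n'}\cdot v^*=\ve(v^*)u^n,\qquad u^n\cdot v=\ve(v)u^{n'}\qquad(v\in V).
\end{equation}
The first equality is \eqref{inv} for $w=hv^*$. For the second, write
$1=\sum_iv_i^*v_i'$ with $v_i,v_i'\in V$. Then \eqref{inv} gives
\[
u^n\cdot v=\sum_iu^n\cdot(vv_i^*)v_i'=\ve(v)\sum_i\ve(v_i^*)\,u^n\cdot v_i'.
\]
The last sum does not depend on $v$, and taking $v=h$ shows that it equals
$u^{n'}$. This proves \eqref{move}, which in turn implies \eqref{inv} for $n'$.
By induction, \eqref{move} holds for every such pair $n,n'$.

By \eqref{cop}, $\Delta(V)\subseteq P\ot V$ and $\Delta(V^*)\subseteq P\ot V^*$.
Hence, for $m\in P_n$ and $v\in V$,
\[
\Delta_R(mv)=mv_{(1)}\ot u^n\cdot v_{(2)}
=mv_{(1)}\ve(v_{(2)})\ot u^{n'}=mv\ot u^{n'}.
\]
So $P_nV\subseteq P_{n'}$, and in the same way $P_{n'}V^*\subseteq P_n$. These
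are the asserted inclusions for $j=\min(n,n')$.
\end{proof}

Next, put $X_0=Y_0:=1$ and
\[
\begin{aligned}
X_n&:=x_0x_1\cdots x_{n-1},&\quad Y_n&:=y_0y_1\cdots y_{n-1}&\quad&(n>0),\\
X_n&:=x_{-1}^*x_{-2}^*\cdots x_n^*,&Y_n&:=y_{-1}^*y_{-2}^*\cdots y_n^*&&(n<0).
\end{aligned}
\]
Define the polynomials
\[
\xi_n(z):=\prod_{j\in I_n}(1-q^{-2j}z),\qquad
\eta_n(z):=\prod_{j\in I_n}(s^2q^{2j}+z).
\]

\begin{lem}[cf.\ \cite{w1}]\label{prod}
For every $n\in\Z$,
\[
\begin{aligned}
X_nK_n&=q^{2n}KX_n,&\quad X_n^*X_n&=\xi_n(K_n),&\quad
X_nX_n^*&=\xi_n(q^{2n}K),\\
Y_nK_n&=KY_n,&Y_n^*Y_n&=\eta_n(K_n),&Y_nY_n^*&=\eta_n(K).
\end{aligned}
\]
\end{lem}

\begin{proof}
We prove the second row by induction, the case $n=0$ being trivial. Let
$n'=n\pm1$ with $|n'|>|n|$, and let $j$ be the element of $I_{n'}\setminus I_n$.
Then $Y_{n'}=Y_nv$, where $v$ is $y_j$ or $y_j^*$. In both cases \eqref{six}
reads $vv^*=s_j^2+K_n$ and $v^*v=s_j^2+K_{n'}$. Computing $vv^*v$ in two ways
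gives $vK_{n'}=K_nv$. Therefore $Y_{n'}K_{n'}=KY_{n'}$, and
\begin{align*}
Y_{n'}^*Y_{n'}&=v^*\eta_n(K_n)v=(s_j^2+K_{n'})\,\eta_n(K_{n'})
=\eta_{n'}(K_{n'}),\\
Y_{n'}Y_{n'}^*&=Y_n(s_j^2+K_n)Y_n^*=(s_j^2+K)\,\eta_n(K)=\eta_{n'}(K).
\end{align*}
For the first row, put $Z_j:=q^{-2j}K_j$. Then $x_jx_j^*=1-q^{2j+2}Z_j$ and
$x_j^*x_j=1-q^{2j+2}Z_{j+1}$. The same induction gives $X_nZ_n=KX_n$,
$X_n^*X_n=\theta(Z_n)$ and $X_nX_n^*=\theta(K)$, where
$\theta(z)=\prod_{j\in I_n}(1-q^{2j+2}z)$. Finally, $\theta(z)=\xi_n(q^{2n}z)$
because $j\mapsto n-1-j$ permutes $I_n$.
\end{proof}

\begin{thm}[Theorem B]
For every $\mu\in\Z$, the module $\cO(SU_q(2))_{\mu,s}=P_{-\mu}$ is finitely
generated projective, and $\langle\tr_\pi,[P_{-\mu}]\rangle=\mu$.
\end{thm}

\begin{proof}
Let $n=-\mu$. All roots of $\xi_n$ are positive and no root of $\eta_n$ is. So
there are polynomials $f,g$ with $f\xi_n+g\eta_n=1$. The polynomial
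$F:=f\xi_n=1-g\eta_n$ satisfies
\begin{equation}\label{val}
F(q^{2j})=0,\qquad F(-s^2q^{2j})=1\qquad(j\in I_n).
\end{equation}
Take $m_1=X_n$, $m_2=Y_n$ and
\[
w_1=f(K_n)X_n^*=X_n^*f(q^{2n}K),\qquad w_2=g(K_n)Y_n^*=Y_n^*g(K).
\]
The two expressions for each $w_i$ agree by the adjoint of the first column of
Lemma~\ref{prod}. Since $1\in P_0=B$, repeated use of Lemma~\ref{step} gives
$m_i\in P_n$ and, from the second expressions, $P_nw_i\subseteq B$. By
Lemma~\ref{prod},
\begin{align*}
w_1m_1+w_2m_2&=(f\xi_n+g\eta_n)(K_n)=1,\\
m_1w_1+m_2w_2&=(f\xi_n)(q^{2n}K)+(g\eta_n)(K)=1+F(q^{2n}K)-F(K).
\end{align*}
Thus Lemma~\ref{dual} applies. Put $d_l:=F(-s^2q^{2l})-F(q^{2l})$ for $l\in\Z$.
The operator $(\pi_--\pi_+)(m_1w_1+m_2w_2)$ multiplies $e_l$ by $d_{l+n}-d_l$.
We have $d_l\to0$ as $l\to+\infty$, and $d_l=1$ on $I_n$ by \eqref{val}. Hence,
by Lemma~\ref{tel},
\[
\langle\tr_\pi,[P_n]\rangle=\sum_{l\ge0}(d_{l+n}-d_l)=-n=\mu.\qedhere
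\]
\end{proof}

The counit is a character of $P$, so adding free modules as in Section~2 gives
the remaining corollary of \cite{hms}.

\begin{cor}
Every element of $\Z_+\times\Z$ is the value of $(\ve,\tr_\pi)$ on some finitely
generated projective $\cO(S^2_{q,s})$-module.
\end{cor}

\end{document}
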